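\documentclass[letterpaper, 11pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm, mathrsfs, hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[A short proof of the asymptotics of Type-IIb MCF solutions]
{A short proof of the precise asymptotics of Type-IIb solutions to mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Mean curvature flow; entire graphs; Type-IIb solutions; bowl soliton.}

\subjclass[2020]{53E10 (primary), 35K59 (secondary)}

\begin{abstract}
We give an elementary proof of a theorem of Isenberg, Wu and Zhang on
Type-IIb solutions to mean curvature flow. For every $\gamma>0$ and an
explicit family of rotationally symmetric convex entire graphs, which
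contains their examples, we show that as $t\nearrow\infty$: (1) The
curvature is largest at the tip, where it is asymptotic to an explicit
multiple of $(2t+1)^{(\gamma-1)/2}$. (2) The flow, rescaled at the tip,
converges to the bowl soliton. (3) On larger scales, its profile is the one
traced out by shrinking cylinders. No barriers are constructed. The main
step is to compare the slope of the solution with that of its own parabolic
rescaling.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A family of hypersurfaces $\varphi(t):M^n\to\R^{n+1}$ moves by mean
curvature flow (MCF) if its velocity is its mean curvature vector,
\begin{align*}
\partial_t\varphi=\vec H.
\end{align*}
A solution which is defined for all $t\geq0$ and has second fundamental form
$h$ is called \emph{Type-III} if $t|h|^2$ is bounded, and \emph{Type-IIb}
otherwise. For a Type-IIb solution, one would like to know the size of the
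curvature at large times and the shape of the hypersurface where the
curvature is largest.

Entire graphs provide examples of both types. Ecker and Huisken showed that
every locally Lipschitz entire graph flows for all time \cite{EH91}, and
that the flow is Type-III if the gradient is bounded \cite{EH89}. Cheng
\cite{Cheng} showed that convex graphs of super-linear power growth give
Type-IIb solutions. Isenberg, Wu and Zhang \cite{IWZ22} then constructed,
for each $\gamma>0$, solutions whose maximal curvature is of order
$(2t+1)^{(\gamma-1)/2}$, and they determined the asymptotic shape of these
solutions. Their work builds on the constructions of finite-time Type-II
singularities in \cite{AV97, IW19, IWZ20}. The purpose of this paper is to
give a short proof of their theorem.

We begin with the notation. Write $x=x_0$ and
$r=(x_1^2+\cdots+x_n^2)^{1/2}$ for a point $(x_0,\ldots,x_n)\in\R^{n+1}$. A
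smooth rotationally symmetric entire graph has the form $x=f(r)$, where $f$
is smooth and even, and its \emph{tip} is the point with $r=0$. We denote
the principal curvatures in the directions of rotation by
$\kappa_1=\cdots=\kappa_{n-1}$, and that of the profile curve by $\kappa_n$.
The graphs $\Gamma_t=\{x=f(r,t)\}$ move by MCF when
\begin{align}\label{eq:f}
f_t=\frac{f_{rr}}{1+f_r^2}+\frac{n-1}{r}f_r .
\end{align}
The \emph{bowl soliton} is the solution $\tilde P(r)+t$, where $\tilde P$ is
the smooth even function on $\R$ determined by
\begin{align}\label{eq:P}
\frac{\tilde P''}{1+(\tilde P')^2}+\frac{n-1}{r}\tilde P'=1,
\qquad \tilde P(0)=\tilde P'(0)=0;
\end{align}
see \cite[pp.~24--25]{AV97}.

Fix an integer $n\geq2$ and real numbers $\gamma>0$ and $\tilde A>0$, and put
\begin{align*}
c:=\tilde A\,(n-1)^{-(\gamma+1)/2}.
\end{align*}
Let $\mathscr G$ be the family of all graphs $x=f_0(r)$, with $f_0$ smooth
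and even, such that
\begin{itemize}
\item[(G1)] $f_0''>0$;
\item[(G2)] $f_0(r)/r^{\gamma+1}\to c$ as $r\nearrow\infty$;
\item[(G3)] $\kappa_n\leq\kappa_1$ outside a compact set.
\end{itemize}
For any $b>0$, the function $f_0=c(r^2+b)^{(\gamma+1)/2}$ satisfies these
conditions, since for it
\begin{align*}
f_0''=c(\gamma+1)(r^2+b)^{(\gamma-3)/2}(\gamma r^2+b),\qquad
\frac{\kappa_n}{\kappa_1}=\frac{rf_0''}{f_0'\,(1+(f_0')^2)}=O(r^{-2\gamma}).
\end{align*}
So does every smooth even function with (G1) which agrees with this one
outside a compact set. In particular, $\mathscr G$ contains the initial
hypersurfaces constructed in \cite{IWZ22}.

Following \cite{IWZ22}, we state the asymptotics in the variables
\begin{align}\label{eq:rescale}
\tau=\log\sqrt{2t+1},\qquad y=xe^{-(\gamma+1)\tau},\qquad
\phi=re^{-\tau},\qquad z=\phi e^{\gamma\tau},
\end{align}
in which $\Gamma_t$ is the graph of a function $y(\phi,\tau)$. The result is
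the following form of \cite[Theorem 1.1]{IWZ22}, with a larger family
$\mathscr G$ and with exact constants in items (1) and (3).

\begin{thm}\label{thmmain}
Let $n\geq2$, $\gamma>0$ and $\tilde A>0$. For each $\Gamma\in\mathscr G$,
the MCF solution $\Gamma_t$ with $\Gamma_0=\Gamma$ consists of strictly
convex entire graphs, escapes to spatial infinity at $T=\infty$, and has the
following properties.
\begin{enumerate}
\item For all large $t$, the maximum of $|h|$ on $\Gamma_t$ is attained at
the tip, and
\begin{align}\label{eq:main1}
\sup_{\Gamma_t}|h|=\left(\frac{(\gamma+1)\tilde A}{\sqrt n}+o(1)\right)
(2t+1)^{(\gamma-1)/2}\quad\text{as }t\nearrow\infty.
\end{align}
In particular, the solution is Type-IIb.
\item The Type-IIb rescaling at the tip converges to a bowl soliton:
uniformly for $z$ in compact intervals, as $\tau\nearrow\infty$,
\begin{align}\label{eq:main2}
y(e^{-\gamma\tau}z,\tau)=y(0,\tau)+e^{-2\gamma\tau}
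\left(\frac{\tilde P\big((\gamma+1)\tilde Az\big)}{(\gamma+1)\tilde A}
+o(1)\right).
\end{align}
\item The Type-III rescaling satisfies
\begin{align}\label{eq:main3}
y(\phi,\tau)=(c+o(1))\,(\phi^2+n-1)^{(\gamma+1)/2},
\end{align}
both as $\phi\nearrow\infty$, uniformly in $\tau\geq0$, and as
$\tau\nearrow\infty$, uniformly in $\phi\geq0$.
\end{enumerate}
Thus $\Gamma_t$ has the asymptotics of the formal solutions recalled in
Section \ref{formal}.
\end{thm}

The only earlier proof that we know of is the one in \cite{IWZ22}. It
constructs supersolutions and subsolutions in two regions, patches them into
barriers, and obtains the convergence at the tip by adapting a further
argument from \cite[pp.~51--58]{AV97}. We need none of these steps. Instead,
we find the height of the solution by averaging \eqref{eq:f} between two
shrinking cylinders. The maximum principle gives
\begin{align*}
f_r(\mu r,\mu^2t)\geq f_r(r,t)\qquad\text{for }\mu\geq1,
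\end{align*}
and this inequality allows us to differentiate the asymptotics of the height
in time. Once the speed near the tip is known, \eqref{eq:f} is a
perturbation of the ODE \eqref{eq:P}. Apart from the existence of the flow
and of $\tilde P$, we use only calculus and the classical maximum principle.

Several of these ideas have precedents. Comparing a solution with its
rescalings in order to bound a time derivative is the method of B\'enilan
and Crandall \cite{BC81}. At the tip, our inequality reduces to Hamilton's
Harnack inequality \cite{Ham95} (see Remark \ref{rem:harnack}). In their
work on ancient ovals, Angenent, Daskalopoulos and Sesum \cite{ADS19} use
Hamilton's inequality to pass from the position of the tip to its speed.
They also locate the highest curvature by means of the ratio
$\kappa_n/\kappa_1$, as do Isenberg, Wu and Zhang \cite{IWZ22}. Our
differentiation argument follows the proof of the monotone density theorem
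\cite[Section 1.7]{BGT87}. Test functions carried by shrinking cylinders
appear in the uniqueness proof of Daskalopoulos and S\'aez \cite{DS23}.
Lemma \ref{monotone} is an elementary case of the Sturmian principle
\cite{Mat82, Ang88}.

Section \ref{formal} records the evolution equations and recalls the formal
solutions. In Section \ref{mono}, we prove the monotonicity properties of
the flow. In Section \ref{asymp}, we derive the asymptotics in the exterior
and the interior regions. Theorem \ref{thmmain} is deduced in Section
\ref{proof}.

\section{Evolution equations and formal solutions}\label{formal}

\subsection{Evolution equations}

Fix $\Gamma=\{x=f_0(r)\}\in\mathscr G$. By \cite[Theorem 5.1]{EH91}, every
locally Lipschitz entire graph is the initial value of a MCF of smooth
entire graphs defined for all $t>0$. This flow is a limit of solutions to
Dirichlet problems on concentric balls. In our case it is therefore
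rotationally symmetric, and by interior estimates it is smooth up to $t=0$.
So we have a smooth solution $f$ of \eqref{eq:f} on $\R\times[0,\infty)$,
even in $r$, with $f(\cdot,0)=f_0$. It is the only such solution
\cite[Theorem 1.2]{DS23}, but we do not use this fact, and we assume nothing
about $f$ at spatial infinity for $t>0$.

Define $\theta:=\arctan f_r$ and $k:=(\sin\theta)/r$. The function $k$ is
smooth and even in $r$, and
\begin{align}\label{eq:kappa}
\kappa_1=k,\qquad \kappa_n=(\sin\theta)_r=k+rk_r .
\end{align}
Equation \eqref{eq:f} and its derivative in $r$ can be written as
\begin{align}
f_t&=\theta_r+\frac{n-1}{r}f_r,\label{eq:div}\\
\theta_t&=\cos^2\theta\;\theta_{rr}
+(n-1)\left(\frac{\theta_r}{r}-\frac{\sin\theta\cos\theta}{r^2}\right).
\label{eq:theta}
\end{align}
It follows that $\sigma:=\sin\theta$ satisfies
\begin{align*}
\sigma_t=(1-\sigma^2)\sigma_{rr}+\sigma\sigma_r^2
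+(n-1)\left(\frac{\sigma_r}{r}-\frac{\sigma(1-\sigma^2)}{r^2}\right),
\end{align*}
and the substitution $\sigma=rk$ gives
\begin{align}\label{eq:k}
k_t=(1-r^2k^2)k_{rr}+\frac{n+1}{r}k_r+r^2kk_r^2+nk^3 .
\end{align}
At $r=0$, the quotients $f_r/r$ and $k_r/r$ are to be read as $f_{rr}$ and
$k_{rr}$.

\subsection{Formal solutions}

We recall the formal solutions of \cite{IWZ22} as motivation. The proofs use
only the notation
\begin{align}\label{eq:rho-v}
\rho=\rho(r,t):=\sqrt{r^2+2(n-1)t},\qquad
v=v(t):=(\gamma+1)\tilde A\,(2t+1)^{(\gamma-1)/2}.
\end{align}

In the \emph{exterior region}, where $z$ is large, one expects the graph to
be steep and drops $\theta_r$ from \eqref{eq:div}. Every function of $\rho$
solves the remaining equation, and its level sets move as shrinking
cylinders. In view of (G2) one takes $c(\rho^2+n-1)^{(\gamma+1)/2}$, that is,
\begin{align*}
y_{ext}=c\,(\phi^2+n-1)^{(\gamma+1)/2}.
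\end{align*}
The tip of this profile lies at $y=\tilde A$, and in the $x$-coordinate it
moves with speed $v$. In the \emph{interior region}, where $z=O(1)$, one
therefore expects to see a translate of the bowl $\tilde P(vr)/v$ of speed
$v$, that is,
\begin{align*}
y_{int}=y(0,\tau)+e^{-2\gamma\tau}\,
\frac{\tilde P\big((\gamma+1)\tilde Az\big)}{(\gamma+1)\tilde A},
\qquad y(0,\tau)\to\tilde A .
\end{align*}

\section{Monotonicity and convexity}\label{mono}

We use the following form of the maximum principle twice, once for the
curvature and once for the slope.

\begin{lemma}\label{monotone}
Let $w$ be smooth on $\R\times[0,\infty)$ and even in $r$. Assume that
\begin{itemize}
\item[(M1)] $w\to\infty$ as $r\nearrow\infty$, uniformly on bounded time
intervals;
\item[(M2)] at each point where $w_r=0$, we have $w_t=\alpha w_{rr}$ for
some number $\alpha\geq0$, which may depend on the point.
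\end{itemize}
Let $L\in[-\infty,\infty)$. If $\max\{w(\cdot,t),L\}$ is nondecreasing on
$[0,\infty)$ for $t=0$, then the same is true for all $t\geq0$.
\end{lemma}

\begin{proof}
Suppose that the conclusion fails at a time $t_1$. Put
$\chi(s):=\min\{\max\{s,L\},M\}$. If $M$ is large and $\epsilon>0$ is small,
then
\begin{align*}
Z(r_1,r_2,t):=\chi(w(r_1,t))-\chi(w(r_2,t))-\epsilon t
\end{align*}
is positive somewhere on $\{0\leq r_1\leq r_2,\ 0\leq t\leq t_1\}$. Wherever
$Z>0$ we have $w(r_2,t)<M$, which bounds $r_2$ by (M1). So $Z$ attains a
positive maximum at some $(r_1,r_2,t)$. There $t>0$ and
$w(r_1,t)>w(r_2,t)$.

Move $r_1$ to a maximum point of $w(\cdot,t)$ on $[0,r_2]$, and then move
$r_2$ to a minimum point of $w(\cdot,t)$ on $[r_1,\infty)$. Neither move
decreases $Z$, and each preserves $w(r_1,t)>w(r_2,t)$ and hence $r_1<r_2$.
Now $w(\cdot,t)$ has a local maximum at $r_1$ (by evenness, if $r_1=0$) and
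a local minimum at $r_2$. So $w_t(r_1,t)\leq0\leq w_t(r_2,t)$ by (M2). Since
$\chi$ is nondecreasing and Lipschitz,
\begin{align*}
Z(r_1,r_2,t-\eta)\geq Z(r_1,r_2,t)+\epsilon\eta-o(\eta)
\quad\text{as }\eta\searrow0.
\end{align*}
This contradicts maximality.
\end{proof}

\subsection{The curvature}

\begin{lemma}\label{curvature}
We have $k>0$ everywhere; in particular, $0<\theta<\pi/2$ for $r>0$.
Moreover, there exists $t_0$ such that $k_r\leq0$ for $r\geq0$ and
$t\geq t_0$.
\end{lemma}

\begin{proof}
Regard $k$ as a radial function of $X\in\R^{n+2}$. Then \eqref{eq:k} reads
\begin{align*}
k_t=(\delta_{ij}-k^2X_iX_j)k_{ij}+|X|^2k\,\nabla k\cdot\nabla k+(nk^2)k .
\end{align*}
We view this as a linear equation for $k$. It is locally uniformly parabolic
because $r|k|=|\sin\theta|<1$. The same inequality shows that $k\to0$ at
spatial infinity, uniformly in time, and hence that the coefficient $nk^2$
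is bounded on bounded time intervals. Since $k(\cdot,0)>0$ by (G1), the weak
maximum principle gives $k\geq0$, and the strong maximum principle gives
$k>0$.

Now let $w:=k^{-2}+2nt$. Then $w\geq r^2+2nt$, so (M1) holds. Where $w_r=0$
we have $k_r=0$, and \eqref{eq:k} gives $w_t=\alpha w_{rr}$, with
$\alpha=\cos^2\theta$ if $r\neq0$ and $\alpha=n+2$ if $r=0$. So (M2) holds.
By (G3) and \eqref{eq:kappa}, $w(\cdot,0)$ is nondecreasing on some interval
$[R,\infty)$. Hence Lemma \ref{monotone} applies with
$L:=\max_{[0,R]}w(\cdot,0)$. For $t\geq t_0:=L/(2n)$ we have $w\geq L$, so
$w(\cdot,t)$ itself is nondecreasing on $[0,\infty)$.
\end{proof}

\subsection{The slope}

To verify (M1) in the second application of Lemma \ref{monotone}, we need an
estimate for the height. The same estimate will give the asymptotics in the
exterior region.

\begin{lemma}\label{height}
Let $r,t\geq0$ and $\delta>0$, and put
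$E:=\pi t\sqrt{\rho^2+\delta}\,/\delta$, where $\rho=\rho(r,t)$. Then
\begin{align}\label{eq:height}
f(r,t)\leq f_0\big(\sqrt{\rho^2+\delta}\big)+E,\qquad
f\big(\sqrt{r^2+\delta},t\big)\geq f_0(\rho)-E .
\end{align}
\end{lemma}

\begin{proof}
For $0\leq s\leq t$, let $r_1(s):=\sqrt{\rho^2-2(n-1)s}$ and
$r_2(s):=\sqrt{r_1(s)^2+\delta}$, and consider the weighted mean
\begin{align*}
m(s):=\frac2\delta\int_{r_1(s)}^{r_2(s)}f(\xi,s)\,\xi\,d\xi .
\end{align*}
Since $f$ increases with $r$, we have
$f(r_1(s),s)\leq m(s)\leq f(r_2(s),s)$. As $r_1(0)=\rho$ and $r_1(t)=r$, it
suffices to show that $|m(t)-m(0)|\leq E$.

We differentiate $m$ for $s<t$. Because $r_ir_i'=-(n-1)$, the boundary terms
cancel the contribution of the last term of \eqref{eq:div}. What remains is
\begin{align*}
\frac\delta2\,m'(s)=\int_{r_1}^{r_2}\xi\,\theta_r\,d\xi
=r_2\theta(r_2,s)-\left(r_1\theta(r_1,s)+\int_{r_1}^{r_2}\theta\,d\xi\right).
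\end{align*}
This is a difference of two numbers in $[0,\pi r_2/2]$. Hence
$|m'|\leq\pi\sqrt{\rho^2+\delta}\,/\delta$, and the lemma follows.
\end{proof}

If $\delta=1$ and $t$ is bounded, then $E=O(r)$ as $r\nearrow\infty$. Since
$\gamma>0$, it follows from \eqref{eq:height} and (G2) that, uniformly on
bounded time intervals,
\begin{align}\label{eq:growth}
f(r,t)=(c+o(1))\,r^{\gamma+1}\quad\text{as }r\nearrow\infty .
\end{align}
We can now prove the key inequality.

\begin{lemma}\label{slope}
For all $r,t\geq0$ and $\mu\geq1$,
\begin{align}\label{eq:slope}
f_r(\mu r,\mu^2t)\geq f_r(r,t).
\end{align}
Moreover, $\theta_r>0$ everywhere. Hence $\Gamma_t$ is strictly convex and
$f_t>0$.
\end{lemma}

\begin{proof}
Let $\mu>1$. The function
\begin{align*}
w(r,t):=\mu^{-1}f(\mu r,\mu^2t)-f(r,t)
\end{align*}
is a difference of two solutions of \eqref{eq:f}. Where $w_r=0$, these have
the same slope, so (M2) holds with $\alpha=\cos^2\theta$ if $r\neq0$ and
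$\alpha=n$ if $r=0$. By \eqref{eq:growth}, we have
$w=(c(\mu^\gamma-1)+o(1))r^{\gamma+1}$, so (M1) holds. Finally,
$w_r(r,0)=f_0'(\mu r)-f_0'(r)\geq0$ for $r\geq0$ by (G1). Lemma
\ref{monotone} with $L=-\infty$ now gives \eqref{eq:slope}.

Differentiating $\theta(\mu r,\mu^2t)\geq\theta(r,t)$ at $\mu=1$, we obtain
\begin{align}\label{eq:harnack}
r\theta_r+2t\theta_t\geq0\quad\text{for }r\geq0.
\end{align}
At $t=0$ we have $\theta_r>0$ by (G1), so let $t>0$. We know that
$\theta_r(0,t)=k(0,t)>0$. If $\theta_r(\cdot,t)$ had a first positive zero,
then $\theta_{rr}\leq0$ at that point, and \eqref{eq:theta} would give
$\theta_t<0$ there. This contradicts \eqref{eq:harnack}. So $\theta_r>0$,
and then $f_t>0$ by \eqref{eq:div}.
\end{proof}

\begin{remark}\label{rem:harnack}
Dividing \eqref{eq:slope} by $r$ and letting $r\searrow0$ shows that
$\sqrt t\,H$ is nondecreasing at the tip. This is what Hamilton's Harnack
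inequality \cite{Ham95} asserts at that point.
\end{remark}

\section{Asymptotic estimates}\label{asymp}

\subsection{Exterior region}

The exterior formal solution gives the height to leading order, and it does
so all the way to the tip.

\begin{prop}\label{exterior}
On $\{r\geq0,\ t\geq0\}$, we have $f(r,t)=(c+o(1))\rho^{\gamma+1}$ as
$\rho\nearrow\infty$.
\end{prop}

\begin{proof}
With $r_1(s)$ as in the proof of Lemma \ref{height}, equation \eqref{eq:div}
gives $\frac{d}{ds}f(r_1(s),s)=\theta_r>0$. So $f(r,t)\geq f_0(\rho)$. For
an upper bound, take $\delta=\epsilon\rho^2$ in \eqref{eq:height}, where
$0<\epsilon\leq1$. Since $t\leq\rho^2/2$, we obtain
\begin{align*}
f_0(\rho)\leq f(r,t)\leq f_0\big(\rho\sqrt{1+\epsilon}\big)
+\frac{\pi\rho}{\epsilon}.
\end{align*}
Divide by $\rho^{\gamma+1}$, let $\rho\nearrow\infty$ using (G2), and then
let $\epsilon\searrow0$.
\end{proof}

\subsection{Interior region}

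Integrating \eqref{eq:div} in $r$, we obtain two expressions for one
quantity:
\begin{align}\label{eq:G}
G(r,t):=\int_0^rf_t(\xi,t)\,d\xi
=\arctan f_r(r,t)+(n-1)\int_0^rf_r(\xi,t)\,\frac{d\xi}{\xi}.
\end{align}
By Lemma \ref{slope}, the first expression shows that $G$ increases with
$r$, and the second shows that
\begin{align}\label{eq:Gscale}
G(\mu r,\mu^2t)\geq G(r,t)\quad\text{for }r,t\geq0\text{ and }\mu\geq1 .
\end{align}
These two properties determine the mean speed $G/r$ near the tip.

\begin{lemma}\label{speed}
Fix $R>0$. As $t\nearrow\infty$, we have $G(r,t)/(rv(t))\to1$ uniformly for
$0<r\leq R/v(t)$. In particular, $f_t(0,t)/v(t)\to1$.
\end{lemma}

\begin{proof}
Fix $\mu>0$ with $\mu\neq1$, and let $s$ lie between $t$ and $\mu^2t$. If
$\mu>1$, then
\begin{align*}
G(r,t)\leq G\big(r\sqrt{s/t},s\big)\leq G(\mu r,s),
\end{align*}
and if $\mu<1$, then both inequalities are reversed. In either case,
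integration in $s$ from $t$ to $\mu^2t$ yields
\begin{align}\label{eq:tauber}
(\mu^2-1)\,t\,G(r,t)\leq\int_t^{\mu^2t}G(\mu r,s)\,ds
=\int_0^{\mu r}\big[f(\xi,\mu^2t)-f(\xi,t)\big]\,d\xi .
\end{align}
Since $\gamma>0$, we have $R/v(t)=o(\sqrt t)$. So by Proposition
\ref{exterior}, uniformly for $0\leq\xi\leq\mu R/v(t)$, the last integrand
equals
\begin{align*}
\tilde A\,(2t)^{(\gamma+1)/2}\big(\mu^{\gamma+1}-1+o(1)\big)
=\frac{2t\,v(t)}{\gamma+1}\big(\mu^{\gamma+1}-1+o(1)\big).
\end{align*}
Dividing \eqref{eq:tauber} by $(\mu^2-1)\,t\,rv$, we find that $G/(rv)$ is
bounded by
\begin{align*}
\frac{2\mu\,(\mu^{\gamma+1}-1)}{(\gamma+1)(\mu^2-1)}+o(1)
\end{align*}
from above if $\mu>1$, and from below if $\mu<1$. The fraction tends to $1$
as $\mu\to1$, which proves the first claim. The second follows because
$G(r,t)/r\to f_t(0,t)$ as $r\searrow0$.
\end{proof}

Lemma \ref{speed} says that the rescaled slope almost solves the integrated
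form of the bowl equation. This is enough for convergence.

\begin{prop}\label{interior}
For every $R>0$, as $t\nearrow\infty$,
\begin{align*}
v(t)\big[f(\zeta/v(t),t)-f(0,t)\big]\to\tilde P(\zeta)
\quad\text{in }C^1([0,R]).
\end{align*}
\end{prop}

\begin{proof}
Both sides vanish at $\zeta=0$, so it suffices to compare their derivatives
$q(\zeta):=f_r(\zeta/v(t),t)$ and $Q:=\tilde P'$. Integrating \eqref{eq:P}
gives
\begin{align*}
\arctan Q(\zeta)+(n-1)\int_0^\zeta Q(\xi)\,\frac{d\xi}{\xi}=\zeta .
\end{align*}
By \eqref{eq:G} and Lemma \ref{speed}, the function $q$ satisfies the same
equation on $[0,R]$ up to an error of size at most $\epsilon(t)$, where
$\epsilon(t)\to0$. Setting $D(\zeta):=\int_0^\zeta(q-Q)\,d\xi/\xi$, we
therefore have
\begin{align}\label{eq:D}
\big|(\arctan q-\arctan Q)+(n-1)D\big|\leq\epsilon(t)\quad\text{on }[0,R].
\end{align}
Since $D(0)=0$, the maximum of $D^2$ on $[0,R]$ is attained at some
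$\zeta_*>0$. There $DD'\geq0$, that is, $D\cdot(q-Q)\geq0$. So the two
summands in \eqref{eq:D} cannot have opposite signs at $\zeta_*$, and hence
$(n-1)\max|D|\leq\epsilon(t)$. Using \eqref{eq:D} again, we get
$|\arctan q-\arctan Q|\leq2\epsilon(t)$ on $[0,R]$. As $Q$ is bounded on
$[0,R]$, it follows that $q\to Q$ uniformly.
\end{proof}

\section{Proof of the main theorem}\label{proof}

It remains to express these results in the variables \eqref{eq:rescale}.

\begin{proof}[Proof of Theorem \ref{thmmain}]
The solution exists for all time, and it is strictly convex by Lemma
\ref{slope}. It escapes to spatial infinity because
$\min_{\Gamma_t}x=f(0,t)\to\infty$ by Proposition \ref{exterior}.

For $t\geq t_0$, Lemmata \ref{curvature} and \ref{slope} together with
\eqref{eq:kappa} give
\begin{align*}
0<\kappa_n\leq\kappa_1\leq k(0,t)\quad\text{on }\Gamma_t .
\end{align*}
At the tip all principal curvatures equal $k(0,t)$. So $|h|$ is largest
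there, and its value is $\sqrt n\,k(0,t)=f_t(0,t)/\sqrt n$. Lemma
\ref{speed} now gives \eqref{eq:main1}. In particular,
$t\sup_{\Gamma_t}|h|^2$ grows like $t^\gamma$, so the solution is Type-IIb.
This proves item (1).

By \eqref{eq:rescale} and \eqref{eq:rho-v}, we have
$vr=(\gamma+1)\tilde Az$ and
\begin{align*}
e^{2\gamma\tau}\big[y(e^{-\gamma\tau}z,\tau)-y(0,\tau)\big]
=\frac{v\,[f(r,t)-f(0,t)]}{(\gamma+1)\tilde A}.
\end{align*}
So item (2) follows from Proposition \ref{interior} with $\zeta=vr$, and
from the evenness of $f$ and $\tilde P$.

Finally, $\rho^2+n-1=e^{2\tau}(\phi^2+n-1)$. Hence $\rho\to\infty$ whenever
$\phi+\tau\to\infty$, and then by Proposition \ref{exterior},
\begin{align*}
\frac{y(\phi,\tau)}{(\phi^2+n-1)^{(\gamma+1)/2}}
=\frac{f(r,t)}{(\rho^2+n-1)^{(\gamma+1)/2}}\to c .
\end{align*}
This is item (3). Taking $\phi=0$ gives $y(0,\tau)\to\tilde A$, so items (2)
and (3) are the asymptotics predicted by $y_{int}$ and $y_{ext}$.
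\end{proof}

\begin{remark}
Condition (G3) is used only to show that the curvature is largest at the
tip. Items (2) and (3), and the asymptotics of the curvature at the tip,
hold under (G1) and (G2) alone.
\end{remark}

\end{document}
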